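\documentclass[leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\numberwithin{equation}{section}

\begin{document}
\title{Cores and quotients for affine highest weight crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be an affine Kac--Moody algebra of any type, and let $\Lambda$ be a dominant integral weight of any positive level. We decompose every element of the crystal $B(\Lambda)$ into a core and a quotient, the latter being a tuple of partitions. The decomposition is an explicit weight preserving bijection. It commutes with the translations in the Weyl group and does not depend on the auxiliary choices used to compute it. Kang and Kwon gave bijections of this kind for the level 1 Fock spaces of six classical families. The string functions of $V(\Lambda)$ follow as a corollary.
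\end{abstract}
\maketitle

\section{Introduction}

Let $\g$ be an affine Kac--Moody algebra of rank $n+1$. Let $B(\Lambda)$ be the crystal of an integrable highest weight module $V(\Lambda)$ of positive level. A string function of $V(\Lambda)$ counts the elements of $B(\Lambda)$ of weights $\mu-m\delta$. Our aim is to label these elements by tuples of partitions, in the way that a partition is labelled by its core and its quotient.

In type $A_n^{(1)}$ at level 1, the crystal of the Fock space is the set of all partitions, and the abacus \cite{JK} provides such a labelling. Lascoux, Leclerc and Thibon \cite{LLT} combined it with the Weyl group action to label $B(\Lambda)$ itself. Kang and Kwon \cite{KK} constructed abaci for the level 1 Fock space crystals $\mathcal Z(\Lambda)$ of proper Young walls in types $A_{2n-1}^{(2)}$, $A_{2n}^{(2)}$, $B_n^{(1)}$, $D_n^{(1)}$ and $D_{n+1}^{(2)}$. Their bijections are explicit along particular strings, and the Weyl group carries them to the others. They suggested that the reduced walls, which form $B(\Lambda)$, might have a similar description, and noted that one exists in three of the six families. Later, Gyenge, N\'emethi and Szendr\H{o}i \cite{GNS} gave a core and quotient for all proper Young walls of type $D_n^{(1)}$. Miyazawa and Takagi \cite{MT} related the level 1 crystals of type $A_1^{(1)}$ to partitions. All of these results concern level 1.

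We remove the restrictions on the type and on the level, and we work with $B(\Lambda)$ itself. Our main result (Theorem \ref{main}) is a weight preserving bijection
\[
\Psi: B(\Lambda)\longrightarrow \{\,(\eta,\bl)\mid \eta \text{ is a core and } \bl \text{ is a quotient for }\eta\,\}.
\]
A core is a step function with values in $W\Lambda$, specified by a finite graph and finitely many integers $m_{i,a}\ge0$. A quotient consists of $n$ arbitrary partitions and, for each pair $(i,a)$ with $a>0$, a partition with at most $m_{i,a}$ parts. The map $\Psi$ commutes with Kashiwara's action of the translations in $W$. When the weight satisfies explicit inequalities, which a translation can always arrange, $\Psi^{-1}$ is a closed formula for the Lakshmibai--Seshadri (LS) path. We also prove that $\Psi$ is independent of choices, and that for weights far from the other walls $\tilde f_j$ leaves the beads of the other colors in place (Theorem \ref{canon}).

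No character formula enters the proof, so the string functions come out as a corollary. For $\Lambda=k\Lambda_0$ we obtain a bijective proof of the formula conjectured by Kuniba, Nakanishi and Suzuki \cite{KNS}, and of its twisted versions. These formulas were proved with vertex operators in \cite{LP,Ge,BKP,OT,Ta}. For arbitrary $\Lambda$ in type $A_n^{(1)}$, a formula with signs was given in \cite{AKS}.

Several ideas come from elsewhere. Moving a weight far into a chamber is the method of Rouquier (RoCK) blocks \cite{CK,We}. Tuples of partitions are known to index the connected components of LS paths of level zero \cite{NS,INS}, and our cores are positive level relatives of the paths of \cite{INS,LNSSS}. The distinction between near and far covers is due to Lam and Shimozono \cite{LaS}. Lemma \ref{gcd} is due to Dehy \cite{De}, and Lemma \ref{graph} is an analogue of Postnikov's lemma on shortest paths in the quantum Bruhat graph \cite{Po}. We prove all of these lemmas in the form that we need.

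The plan is the following. Section 2 recalls the path model and bounds the length of an LS path by its depth. Section 3 defines cores and their abaci. Section 4 constructs the bijection, and Section 5 specializes it to level 1 and to Young walls.

\section{Affine crystals and paths}

We use the numbering and the normalized invariant form of \cite{Kac}. Let $h_i$ be the simple coroots, $Q$ the root lattice, and $I_0=\{1,\dots,n\}$. Let $\Phi$ be the finite root system with simple roots $\alpha_i$ $(i\in I_0)$, let $W_0$ be its Weyl group, and put $E=\mathbb R\Phi$. A bar denotes the orthogonal projection to $E$, so that $\bar Q$ is a lattice in $E$.

Fix a dominant integral weight $\Lambda$ of level $k\geq1$. A weight of level $k$ has the form $\mu=k\Lambda_0+\bar\mu+c\delta$, and $|\mu|^2=|\bar\mu|^2+2kc$. Hence $\mu$ is determined by $\bar\mu$ and its \emph{depth}
\[
\dep(\mu)=(|\Lambda|^2-|\mu|^2)/2k .
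\]
The depth is $W$-invariant, and $\dep(\mu-\delta)=\dep(\mu)+1$.

For $\alpha\in\Phi$, let $d_\alpha$ be the order of the twist of $\g$ if $\alpha$ is long and $\g\ne A_{2n}^{(2)}$, and let $d_\alpha=1$ otherwise. Set
\[
k_\alpha=\frac{2kd_\alpha}{(\alpha,\alpha)},\qquad x_\alpha=\frac{(\alpha,\,\cdot\,)}{kd_\alpha},\qquad \tau_\alpha=k_\alpha\alpha .
\]
We abbreviate the subscript $\alpha_i$ to $i$, so that $\langle\nu,h_i\rangle=k_ix_i(\nu)$.

By \cite[Ch.~6]{Kac}, $W$ acts on the projections of level $k$ weights as the affine Weyl group of the root system $\{x_\alpha\}$, whose coroots are the $\tau_\alpha$. The \emph{walls} are the hyperplanes $x_\alpha=c$ $(c\in\Z)$, with reflections $s_{\alpha,c}$. The fundamental alcove $A_0$ is given by $0<x_\alpha<1$ for $\alpha>0$. We have $W=W_0\ltimes T$ with $T=\bigoplus\Z\tau_i$, and we put $T_+=\bigoplus\Z_{\ge0}\tau_i$. The real roots of the wall $x_\alpha=c$ are $\pm(\alpha-cd_\alpha\delta)$, except that they are halved when $\g=A_{2n}^{(2)}$, $\alpha$ is long and $c$ is odd.

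Put $L_i=k_i$, except that $L_n=2k_n$ in type $A_{2n}^{(2)}$. Then
\begin{equation}\label{L}
L_i=k\max\{1,2/(\alpha_i,\alpha_i)\}\in\Z,\qquad \langle T,h_i\rangle\subset L_i\Z .
\end{equation}

Let $\cO\subset E$ be the projection of $W\Lambda$, and write $\hat\nu\in W\Lambda$ for the lift of $\nu\in\cO$. The Bruhat order on $\cO$ is graded by the number $\ell(\nu)$ of walls that strictly separate $\nu$ from $A_0$. A cover $\kappa\gtrdot\kappa'$ is a reflection that lowers $\ell$ by one. In that case $\hat\kappa'=\hat\kappa+p\gamma$ for a positive real root $\gamma$ and an integer $p=|\langle\hat\kappa,\gamma^\vee\rangle|>0$, called the \emph{bond}. An \emph{$a$-chain} is a descending chain of covers whose bonds all satisfy $ap\in\Z$.

By a \emph{path} we mean a right continuous step function $\pi:[0,1)\to\cO$ with rational jump times; it is the derivative of a path in the sense of \cite{Li}. Its weight is $\mu=\int_0^1\hat\pi$, and
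\begin{equation}\label{var}
\bar\mu=\int_0^1\pi,\qquad 2k\dep(\mu)=\int_0^1|\pi-\bar\mu|^2 .
\end{equation}
It is an \emph{LS path} if at each jump time $a$ there is an $a$-chain from $\pi(a-)$ to $\pi(a)$. With Littelmann's root operators, the LS paths form a crystal isomorphic to $B(\Lambda)$ \cite{Li,Kas96}. We write $\pi_b$ for the path of $b$.

The group $W$ acts on $B(\Lambda)$ by operators $S_w$ \cite{Kas94,Li}. A simple reflection acts by $\tilde f_i^{\,p}$ or $\tilde e_i^{\,-p}$, according to the sign of $p=\langle\wt b,h_i\rangle$. We write $S_\tau$ for the operator of the translation by $\tau\in T$, and $\mu^\tau$ for the translate of a weight $\mu$. For an alcove $C=wA_0$, put
\[
\pi^C_b=w\circ\pi_{S_{w^{-1}}b}.
\]
This is a path of weight $\wt b$.

Let $C'$ be adjacent to $C$ across a wall $H$, and let $\gamma$ be the real root of $H$ that is positive on $C$. For a path $\pi$ put $F(t)=\int_0^t\langle\hat\pi,\gamma^\vee\rangle$. The definition and basic properties of the root operators \cite{Li} give the following.
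\begin{itemize}
\item[(W1)] The passage $\pi_b^C\mapsto\pi_b^{C'}$ is the restriction of a bijection on all paths of weight $\wt b$. This bijection replaces some of the values of a path by their reflections in $H$.
\item[(W2)] If $F\ge0$, the values are reflected exactly on the set
$U=\{t\mid F(t)>\min_{u\ge t}F(u)\}$, up to finitely many points.
\item[(W3)] For $\pi=\pi_b^C$, the minimum of $F$ is an integer.
\end{itemize}

\begin{lem}\label{gcd}
The greatest common divisor of the bonds in a chain of covers from $\nu$ to $\nu'$ depends only on $\nu$ and $\nu'$.
\end{lem}
\begin{proof}
We use induction on $\ell(\nu)$, and denote the gcd by $G(\nu,\nu')$ once it is known to be well defined. Choose a simple reflection $s$, with coroot $h$, such that $\langle\hat\nu,h\rangle<0$. Let $\kappa\gtrdot\kappa'$ with $\langle\hat\kappa,h\rangle<0$. By the lifting property, either $\kappa'=s\kappa$, or $\langle\hat\kappa',h\rangle<0$ and $s\kappa\gtrdot s\kappa'$ with the same bond. Note also that a cover changes $\langle\hat\kappa,h\rangle$ by a multiple of its bond.

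If $h$ is negative on the whole chain, then the gcd is $G(s\nu,s\nu')$. Otherwise the first cover at which $h$ becomes non-negative is given by $s$. Reflecting the preceding part of the chain moves this cover to the top without changing the gcd, which is therefore $\gcd(\langle\hat\nu,h\rangle,G(s\nu,\nu'))$.

If chains of both kinds exist, then $s\nu\ge\nu'\gtrdot s\nu'$, and so $G(s\nu,s\nu')=\gcd(G(s\nu,\nu'),\langle\hat\nu',h\rangle)$. The two values agree because $\langle\hat\nu',h\rangle\equiv-\langle\hat\nu,h\rangle$ modulo $G(s\nu,\nu')$.
\end{proof}

\begin{lem}\label{cover}
Let $\kappa\gtrdot s_{\alpha,c}\kappa$, with the sign of $\alpha$ chosen so that $x=x_\alpha(\kappa)>c$. Then $0\le\min(c,x-c)\le|\Phi_+|+1$.
\end{lem}
\begin{proof}
The wall separates $\kappa$ from $A_0$, so $c\ge0$. The function $\sum_{\gamma>0}|x_\gamma|$ differs from $\ell$ by at most $|\Phi_+|$. The sum of its terms with $\gamma\neq\pm\alpha$ is convex and $s_\alpha$-invariant. Since $s_{\alpha,c}\kappa$ lies between $\kappa$ and $s_\alpha\kappa$, this sum does not increase along the cover. The remaining term drops by $x-|2c-x|=2\min(c,x-c)$.
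\end{proof}

Call the cover \emph{near} if $x-c\le|\Phi_+|+1$, and \emph{far} otherwise. Write $\kappa=v\kappa^+$ with $v\in W_0$ and $\kappa^+$ dominant. Since $s_{\alpha,c}\kappa=s_\alpha(\kappa-c\tau_\alpha)$, every cover moves $\kappa^+$ a bounded distance.

We say that a point is \emph{deep} if all its coordinates $x_i$ are sufficiently large. Suppose that $\kappa^+$ is deep. Then $\ell(\kappa)=\ell(\kappa^+)+\ell(v)$. A near cover preserves $v$. A far cover replaces $v$ by $s_\alpha v$ and changes $\kappa^+$ by an element of $T$.

\begin{lem}\label{bound}
For each $D$ there is a constant $K$ with the following property. Every LS path $\pi$ of depth at most $D$ is constant on $[1-1/K,1)$ and satisfies $\ell(\pi(0))-\ell(\pi(1-))\le K$.
\end{lem}
\begin{proof}
Let $\mu=\wt\pi$ and $V=2kD$. Choose $0<\epsilon<1/4$ such that $12\epsilon V<|\zeta|^2$ for all nonzero $\zeta\in\bar Q$. By \eqref{var}, there are points of continuity $u\in[\epsilon,2\epsilon]$ and $u'\in[1-2\epsilon,1-\epsilon]$ at which $|\pi-\bar\mu|^2\le V/\epsilon$. Then $\int_0^u|\pi-\pi(u)|^2\le6V$.

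Let $t_j$, $p_j$, $\gamma_j$ be the times, bonds and positive roots of the covers in the chains of $\pi$. We have
\[
\zeta:=\int_0^u(\hat\pi(u)-\hat\pi)=\sum_{t_j<u}t_jp_j\gamma_j,
\]
and the coefficients $t_jp_j$ are positive integers. By the Cauchy--Schwarz inequality, $|\bar\zeta|^2\le12\epsilon V$, so $\bar\zeta=0$. The coefficient of $\delta$ in $\hat\nu$ is $(|\Lambda|^2-|\nu|^2)/2k$. Hence $\zeta=m\delta$, where
\[
2km=\int_0^u(|\pi|^2-|\pi(u)|^2)=\int_0^u|\pi-\pi(u)|^2\le6V .
\]
Taking heights bounds the number of covers before $u$.

In the same way,
\[
\int_{u'}^1(\hat\pi-\hat\pi(u'))=\sum_{t_j>u'}(1-t_j)p_j\gamma_j=m'\delta,
\]
but now $2km'=-\int_{u'}^1|\pi-\pi(u')|^2\le0$. So there is no cover after $u'$. Finally, $\ell(\pi(u))-\ell(\pi(u'))$ is bounded because $|\pi(u)-\pi(u')|$ is bounded.
\end{proof}

\section{Cores and their abaci}

For $\nu\in\cO$ put $\ell_\infty(\nu)=\sum_{\alpha>0}(\lceil x_\alpha(\nu)\rceil-1)$. This equals $\ell(\nu)$ when $\nu$ is strictly dominant, and $\ell_\infty(\nu+\tau_i)=\ell_\infty(\nu)+2$.

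Let $\Gamma$ be the directed graph on $\cO$ with an edge $\nu\to\nu'$ whenever $\nu'$ is the reflection of $\nu$ in a wall and $\ell_\infty(\nu')=\ell_\infty(\nu)-1$. We label the edge by $|\langle\hat\nu,\gamma^\vee\rangle|$, where $\gamma$ is a root of the wall. The group $T$ acts on $\Gamma$. The edges have bounded length, so the quotient graph is finite. Its vertices, the elements of $\cO/T$, will be called \emph{classes}. An edge that starts at a deep point is a cover, and its label is the bond.

If $\nu$ is deep and $X=x_i(\nu)$, we have the two covers
\begin{equation}\label{two}
\nu\gtrdot s_{\alpha_i,1}\nu\gtrdot\nu-\tau_i,\qquad\text{with bonds } L_i(X-1)\text{ and } k_i(X-2).
\end{equation}

\begin{lem}\label{int}
Let $a,r\in\mathbb R$. Assign the times $a+r/(k_i(X-1))$ and $a+r/(k_i(X-2))$ to the two covers \eqref{two}. Then both products of time and bond are integers if and only if $aL_i\in\Z$ and $r+a\langle\nu,h_i\rangle\in\Z$.
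\end{lem}
\begin{proof}
Put $z=r+ak_iX$ and $e=L_i/k_i\in\{1,2\}$. The products are $ez-aL_i$ and $z-2aL_i/e$. The first minus $e$ times the second is $aL_i$, and the claim follows.
\end{proof}

\begin{lem}\label{graph}
Let $\nu\in\cO$ and let $\xi$ be a class.
\begin{itemize}
\item[(1)] There is a directed path in $\Gamma$ from $\nu$ to $\xi$. All shortest such paths end at the same point $\nu[\xi]$, and their labels have the same gcd $g(\nu,\xi)$. (For $\nu\in\xi$ we have $\nu[\xi]=\nu$ and $g(\nu,\xi)=0$.)
\item[(2)] Fix $R$. Let $\nu$ be deep, and let $\nu'\in\xi$ with $|\nu-\nu'|\le R$. There is an $a$-chain from $\nu$ to $\nu'$ if and only if $a\,g(\nu,\xi)\in\Z$ and $\nu'=\nu[\xi]-\sum m_i\tau_i$ with $m_i\in\Z_{\ge0}$, where $aL_i\in\Z$ and $a\langle\nu',h_i\rangle\in\Z$ whenever $m_i>0$.
\end{itemize}
\end{lem}
\begin{proof}
By $T$-invariance we may take $\nu$ deep throughout. We first claim that there is $\nu^*\in\xi$, with $\nu^*-\nu$ depending only on the two classes, such that for $\nu'\in\xi$ at bounded distance from $\nu$,
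\begin{equation}\label{cone}
\nu'\le\nu\iff\nu'\in\nu^*-T_+ .
\end{equation}

Identify $W$ with the set of alcoves, and let $w,y$ be the minimal coset representatives of $\nu,\nu'$. These are the alcoves at $\nu,\nu'$ that lie on the lower side of each wall $x_\alpha=c$ $(\alpha>0)$ through the point. So they depend $T$-equivariantly on $\nu,\nu'$. Choose $\tau\in T$, equivariantly in $\nu$, such that $A_0+\tau$ lies on the lower side of every wall that separates it from $w$. A minimal gallery from $w$ to $A_0+\tau$ then descends in the Bruhat order.

If $ws<w$, then $y\le w$ is equivalent to $\min(y,ys)\le ws$. Among deep alcoves, the map $y\mapsto\min(y,ys)$ commutes with translations. Applying this along the gallery shows that $y\le w$ is equivalent to $y^*\le A_0+\tau$, where $y^*$ depends equivariantly on $\nu'$. The alcove $A_0+\tau$ is maximal in its coset modulo $W_0$, and the Bruhat order on dominant translations is the dominance order \cite{Lu}. So the last condition says that $\tau-y^*(0)\in T_+$. This proves \eqref{cone}.

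Take a chain of covers from $\nu$ to $\nu^*$ and pass to the points $\kappa^+$. The near covers become edges of $\Gamma$, and the far covers do not change the class. So there is a directed path from $\nu$ to $\xi$ of length at most $\ell(\nu)-\ell(\nu^*)$. Any such path is a chain of covers. By \eqref{cone} it ends in $\nu^*-T_+$, and the bound on its length forces it to end at $\nu^*$. With Lemma \ref{gcd}, this proves (1) and shows that $\nu[\xi]=\nu^*$.

For (2), Lemma \ref{gcd} allows us to test any one chain from $\nu$ to $\nu'$. Use a shortest path to $\nu[\xi]$ followed by steps \eqref{two}. The claim follows from Lemma \ref{int} with $r=0$ and from \eqref{L}.
\end{proof}

\begin{df}\label{core}
A \emph{core} is a path $\eta$ satisfying the following conditions at every $a\in(0,1)$, where $\xi$ is the class of $\eta(a)$:
\begin{itemize}
\item[(i)] $a\,g(\eta(a-),\xi)\in\Z$;
\item[(ii)] $\eta(a)=\eta(a-)[\xi]-\sum_{i\in I_0}m_{i,a}\tau_i$, where $m_{i,a}\in\Z_{\ge0}$, and $m_{i,a}=0$ unless $aL_i\in\Z$.
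\end{itemize}
The \emph{abacus} of $\eta$ has a \emph{runner} $(i,a)$ of \emph{color} $i$ for each $i\in I_0$ and each $a\in[0,1)$ with $aL_i\in\Z$. Put $m_{i,0}=\infty$, and let $\theta_{i,a}\in[0,1)$ be the fractional part of $-a\langle\eta(a),h_i\rangle$.

A \emph{quotient} for $\eta$ is a tuple $\bl$ of partitions $\lambda^{(i,a)}$, one for each runner, such that $\lambda^{(i,a)}$ has at most $m_{i,a}$ parts. We picture it as $m_{i,a}$ \emph{beads} on the runner, at the positions $r=\theta_{i,a}+\lambda^{(i,a)}_j$. A bead is denoted by $(i,a,r)$, and it is \emph{active} if $r>0$.

Let $\Omega(\Lambda)$ be the set of all pairs $\omega=(\eta,\bl)$, with
\begin{equation}\label{weight}
\wt(\omega)=\int_0^1\hat\eta-\sum_{\text{beads }(i,a,r)}d_ir\,\delta .
\end{equation}
\end{df}

Thus moving a bead one position up on a runner of color $i$ adds $d_i\delta$ to the weight. By \eqref{L}, $\theta_{i,a}$ depends only on the class of $\eta(a)$. So $T$ acts on $\Omega(\Lambda)$ by $(\eta,\bl)+\tau=(\eta+\tau,\bl)$, compatibly with weights.

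Let $\cT\subset[0,1]$ be the finite set of all $a$ such that $aL_i\in\Z$ for some $i$, or $a\,g(\nu,\xi)\in\Z$ for some $\nu\notin\xi$. A core can jump only at points of $\cT$. Therefore \eqref{var} and \eqref{weight} show that the set $\Omega(\Lambda)_\mu$ of elements of weight $\mu$ is finite.

\section{Characterization of $B(\Lambda)_\mu$}

Fix $\mu$ of level $k$. Let $C$ be an alcove, and define integers $c_i$ by $c_i<x_i<c_i+1$ on $C$. We attach a path $P^C(\omega)$ to $\omega=(\eta,\bl)\in\Omega(\Lambda)_\mu$.

For $a\in\cT\setminus\{1\}$, list the active beads $(i_1,a,r_1),\dots,(i_p,a,r_p)$ in increasing order of $r/(k_i(x_i(\bar\mu)-c_i))$. Put
\[
\nu_j=\eta(a)+\tau_{i_{j+1}}+\dots+\tau_{i_p}\qquad(0\le j\le p).
\]
The path takes the value $\nu_0$ at time $a$. For $j=1,\dots,p$ it goes from $\nu=\nu_{j-1}$ to $\nu_j$ by the \emph{detour}
\begin{equation}\label{detour}
\nu\xrightarrow{\ a+\rho/(X-1)\ }s_{\alpha_i,c_i+1}\nu\xrightarrow{\ a+\rho/(X-2)\ }\nu-\tau_i .
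\end{equation}
Here $i=i_j$, $\rho=r_j/k_i$ and $X=x_i(\nu)-c_i$, and the times of the jumps are written over the arrows. The path then stays at $\eta(a)$ until the next point of $\cT$. We use this definition only when the times increase and precede that point, and when ties in the list occur only between equal beads.

The two jumps of the lifted path in \eqref{detour} are
\[
-k_i(X-1)(\alpha_i-(c_i+1)d_i\delta)\quad\text{and}\quad k_i(X-2)(\alpha_i-c_id_i\delta).
\]
Postponing them from time $a$ to the stated times changes the weight by $-d_ir_j\delta$. Hence $P^C(\omega)$ has weight $\mu$. Clearly $P^{C+\tau}(\omega+\tau)=P^C(\omega)+\tau$.

Call $\beta\in E$ \emph{generic} if the numbers $x_\alpha(\beta)$ $(\alpha>0)$ are positive and have pairwise irrational ratios. For such $\beta$, choose $\tau^N\in T$ with $\tau^N=N\beta+O(1)$, and put $C_N(\beta)=A_0-\tau^N$. Below, implied constants do not depend on $N$, and $f\gtrsim N$ means that $f/N$ is bounded below by a positive constant.

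\begin{prop}\label{generic}
Let $\beta$ be generic, let $N$ be large, and put $C=C_N(\beta)$. Then $P^C$ is a bijection from $\Omega(\Lambda)_\mu$ onto $\{\pi_b^C\mid b\in B(\Lambda)_\mu\}$.
\end{prop}
\begin{proof}
Translate by $\tau^N$. We must show that $P=P^{A_0}$ is a bijection from $\Omega(\Lambda)_{\mu'}$ onto the set of LS paths of weight $\mu'=\mu^{\tau^N}$.

The detour of a bead $(i,a,r)$ takes place at the time
\begin{equation}\label{time}
a+\frac{r}{k_ix_i(\beta)N}+O(N^{-2}).
\end{equation}
Distinct pairs $(i,r)$ give distinct leading terms. For successive equal beads $X$ drops by 2, so their times also increase. Thus $P(\omega)$ is defined.

Its jump at $a$ goes from $\eta(a-)$ to $\eta(a-)[\xi]-\sum m_i\tau_i$, where $m_i$ counts the beads $(i,a,0)$. Lemmas \ref{graph} and \ref{int} therefore show that $P(\omega)$ is an LS path. The detours are the intervals on which it leaves the dominant chamber. They determine the active beads, and then the path determines $\eta$. So $P$ is injective.

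Conversely, let $\pi$ be an LS path of weight $\mu'$. Join its chains into one chain $\kappa_0\gtrdot\dots\gtrdot\kappa_l$, with times $t_1\le\dots\le t_l$ and bonds $p_j$. By Lemma \ref{bound} and \eqref{var}, $l=O(1)$ and $\kappa_l=\bar\mu'+O(1)$. By Lemma \ref{cover}, $\kappa_j=v_j\kappa_j^+$ with $\kappa_j^+=\bar\mu'+O(1)$ for all $j$. A near cover has $p_j=O(1)$. For a far cover we have $v_j=v_{j-1}s_{\gamma_j}$ with $\gamma_j\in\Phi_+$, and
\[
p_j=k_j'x_{\gamma_j}(\beta)N+O(1),\qquad k_j'\in\{k_{\gamma_j},2k_{\gamma_j}\}.
\]

Say that $\kappa_j$ is \emph{at home} if $v_j=1$. The other $\kappa_j$ are at distance $\gtrsim N$ from $\bar\mu'$. By \eqref{var}, $\pi$ therefore spends a total time $O(N^{-2})$ away from home. Since $t_1\ge1/p_1\gtrsim1/N$, the point $\kappa_0$ is at home, and so is $\kappa_l$. Cut the chain into \emph{moves} at all points that are at home.

Consider one move, from $\nu$ to $\nu'$. Its times agree up to $O(N^{-2})$. Each $t_j(\kappa_j-\kappa_{j-1})$ lies in $\bar Q$, and $\kappa_j-\kappa_{j-1}=O(N)$. Summing over the move gives $t_j(\nu-\nu')\in\bar Q+O(1/N)$. Now $\nu-\nu'$ is a nonzero vector of $\bar Q$ of bounded length. Hence $t_j=a+O(1/N)$ for a rational $a$ with bounded denominator. The numbers $u_j=(t_j-a)p_j$ are bounded and have bounded denominators, so they range over a finite set independent of $N$.

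Suppose that some $u_j$ vanishes. Then all the $u_j$ of the move are $O(1/N)$, so they all vanish. The whole move takes place at time $a$.

Suppose that no $u_j$ vanishes. Then every $p_j\gtrsim N$, so all the covers of the move are far, and
\[
N(t_j-a)=\frac{u_j}{k_j'x_{\gamma_j}(\beta)}+O(1/N).
\]
The left sides agree up to $O(1/N)$, and the fractions range over a finite set. So the fractions are equal. Since $\beta$ is generic, all the $\gamma_j$ are equal to one root $\gamma$. The move therefore consists of two covers, in walls $x_\gamma=c$ and $x_\gamma=c'$, with $c\ge1$ and $c'\le0$. Thus $\nu'=\nu-(c-c')\tau_\gamma$. As $\ell(\nu)-\ell(\nu')=2$, we get $\gamma=\alpha_i$ for some $i$, $c=1$ and $c'=0$. So the move is \eqref{two}.

Its two times can be written uniquely as $a'+r/(k_i(X-1))$ and $a'+r/(k_i(X-2))$. Here $r\geq0$, and $r=O(1)$ because the times differ by $O(N^{-2})$. By Lemma \ref{int}, $a'L_i\in\Z$ and $r+a'\langle\nu,h_i\rangle\in\Z$. It follows that $a'=a$ and $r>0$, and Lemma \ref{bound} gives $0\le a<1$. So the move is the detour of a bead $(i,a,r)$.

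By \eqref{time}, the detours belonging to $a$ follow all the moves made at time $a$ and occur in the prescribed order. They precede the moves belonging to any larger $a$. Pull the jumps of each detour back to its time $a$, and call the resulting path $\eta$. Applying Lemma \ref{graph}(2) to the jumps from $\pi(a-)$ to $\pi(a)$ shows that $\eta$ is a core. It also shows that the integers $m_i$ of such a jump can be recorded by beads $(i,a,0)$. These beads and those of the detours form a quotient $\bl$ with $\pi=P(\eta,\bl)$.
\end{proof}

We now replace the limit by explicit inequalities. Since $\Omega(\Lambda)_\mu$ is finite, we can choose $M\ge2$ with the following properties.
\begin{itemize}
\item Distinct points of $\cT$ differ by at least $1/M$.
\item In every $\omega\in\Omega(\Lambda)_\mu$, each active bead satisfies $1/M\le r/k_i\le M$.
\item In every $\omega\in\Omega(\Lambda)_\mu$, and for any order of the beads, the points $\nu_j$ satisfy $|x_i(\nu_j-\bar\mu)|\le M$ for all $i$.
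\end{itemize}
The same $M$ serves for all translates of $\mu$. Call $y\in E$ \emph{steep} if
\begin{equation}\label{steep}
x_n(y)>4M^2,\qquad x_i(y)>4M^2x_{i+1}(y)\quad(1\le i<n).
\end{equation}
Call an alcove \emph{remote} if it contains a point $z$ such that $\bar\mu-z$ is steep. These points $z$ form an open convex set, so any two remote alcoves are joined by a gallery of remote alcoves.

\begin{lem}\label{cross}
If $C$ is remote, then $P^C(\omega)$ is defined for all $\omega\in\Omega(\Lambda)_\mu$. If $C$ and $C'$ are adjacent remote alcoves, then the bijection in {\rm(W1)} sends $P^C(\omega)$ to $P^{C'}(\omega)$.
\end{lem}
\begin{proof}
Take $z\in C$ as in the definition, and put $y_i=x_i(\bar\mu-z)$. In a detour of color $i$ we have $y_i/2\le X-2$ and $X\le2y_i$. So the interval
\[
[\,a+\rho/X,\ a+\rho/(X-2)\,]
\]
lies in $a+[1/(2My_i),\,2M/y_i]$. By \eqref{steep}, the beads are listed by increasing $i$ and then by increasing $r$. The intervals of different colors are disjoint and in this order, and they end before $a+1/M$. For successive beads of one color, $X$ drops by 2 and $\rho$ does not decrease. So their intervals are also in order and do not overlap. This proves the first claim.

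For the second, we may assume that $C$ is on the upper side of the common wall $x_\alpha=c$, where $\alpha>0$. The slope of $F$ is a positive multiple of $x_\alpha-c$, which is positive at every $\nu_j$. Consider a middle value $s\nu$ of a detour, where $s=s_{\alpha_i,c_i+1}$. If $\alpha\ne\alpha_i$, then $s_i\alpha>0$, and
\[
x_\alpha(s\nu)-c>x_{s_i\alpha}(\nu-z)+x_\alpha(sz-z)\ge\min_j(y_j-M)-3>0 .
\]
If $\alpha$ is not simple, it follows that $F$ is increasing. The path does not change, and neither do the $c_i$.

Let $\alpha=\alpha_i$, so that $c=c_i$. Then $F$ decreases exactly in the middle parts of the detours of color $i$. Up to a positive factor, its slope there is $2-X$, and its slope just before is $X$. The drop is $\rho/(X-1)$, which equals the rise on $[a+\rho/X,\,a+\rho/(X-1)]$. Thus $F\ge0$, and $U$ is the union of the intervals $(a+\rho/X,\,a+\rho/(X-2))$ of color $i$. By (W2), each such detour becomes
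\[
\nu\xrightarrow{\ a+\rho/X\ }s_{\alpha_i,c_i}\nu\xrightarrow{\ a+\rho/(X-1)\ }\nu-\tau_i .
\]
This is \eqref{detour} with $c_i$ lowered by one, as required.
\end{proof}

Combining the two results gives our main theorem.

\begin{thm}\label{main}
Let $\g$ be any affine Kac--Moody algebra, and let $\Lambda$ be any dominant integral weight of positive level. There is a unique weight preserving bijection
\[
\Psi:B(\Lambda)\longrightarrow\Omega(\Lambda)
\]
with the following properties.
\begin{itemize}
\item[(1)] $\Psi(S_\tau b)=\Psi(b)+\tau$ for all $\tau\in T$.
\item[(2)] If $\mu=\wt b$ and $\bar\mu$ satisfies \eqref{steep}, then the LS path of $b$ is $P^{A_0}(\Psi(b))$.
\end{itemize}
\end{thm}
\begin{proof}
Fix $\mu$, and choose a generic steep $\beta$. For large $N$, the alcove $C=C_N(\beta)$ is remote. By Proposition \ref{generic}, the equation $\pi_b^C=P^C(\Psi(b))$ defines a bijection $B(\Lambda)_\mu\to\Omega(\Lambda)_\mu$. By Lemma \ref{cross}, the same equation holds for every remote alcove $C$. This gives (2), and it gives (1) because $\pi^{C+\tau}_{S_\tau b}=\pi^C_b+\tau$. Every weight has a steep translate, so $\Psi$ is unique.
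\end{proof}

\begin{ex}
Let $\g=A_1^{(1)}$ and $\Lambda=\Lambda_0$, and use the coordinate $x_1$, so that $\cO=2\Z$. The cores are the constants, and there is one runner. For a large core $y$, the quotient $(r)$ corresponds to the LS path with values $y+2$, $-y$, $y$ and jump times $r/(y+1)$, $r/y$.
\end{ex}

The inequalities \eqref{steep} depend on the numbering of $I_0$. We show that $\Psi$ does not. The same argument gives a counterpart of the fact that a Kashiwara operator moves beads on only two runners of the classical abacus.

\begin{thm}\label{canon}
Fix a weight $\mu$ of $B(\Lambda)$.
\begin{itemize}
\item[(1)] For every generic $\beta$ and all large $N$, we have $\pi_b^C=P^C(\Psi(b))$ for $C=C_N(\beta)$ and all $b\in B(\Lambda)_\mu$. In particular, $\Psi$ is independent of the numbering of $I_0$.
\item[(2)] Let $\tau\in T$ be dominant, and let $J=\{j\in I_0\mid x_j(\tau)=0\}$. Let $N$ be large, let $b$ have weight $\mu^{N\tau}$, and let $j\in J$ with $\tilde f_jb\ne0$. Then $\Psi(b)$ and $\Psi(\tilde f_jb)$ have the same active beads of every color $i\notin J$.
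\end{itemize}
\end{thm}
\begin{proof}
Let $J\subset I_0$, and let $E_J$ be the span of the $\alpha_j$ $(j\in J)$. Let $\mathcal K$ be a compact convex set of dominant vectors on which $x_i>0$ for all $i\notin J$. Let $b$ have a fixed weight, and let $C,C'$ lie within bounded distance of $-N\beta,-N\beta'$, where $\beta,\beta'\in\mathcal K$. We claim that, uniformly on $\mathcal K$,
\begin{equation}\label{est}
\pi_b^C\equiv\pi_b^{C'}\pmod{E_J}\quad\text{outside a set of measure }O(|\beta-\beta'|/N+N^{-2}).
\end{equation}

Join $C$ to $C'$ by a gallery along a segment; it crosses $O(N|\beta-\beta'|+1)$ walls. By (W1), crossing a wall $x_\alpha=c$ with $\alpha\in E_J$ changes nothing modulo $E_J$. For any other wall, with $\alpha>0$, form $F$ for the alcove on its upper side. By Lemmas \ref{cover} and \ref{bound}, the slope of $F$ is $O(N)$. By \eqref{var} and Chebyshev's inequality, the slope is $\gtrsim N$ outside a set of measure $O(N^{-2})$. So $\min F>-1$, and (W3) gives $F\ge0$. The function $F$ has equal values at the two ends of each component of $U$, so $U$ has measure $O(N^{-2})$. Now (W2) gives \eqref{est}.

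Next let $\beta\in\mathcal K$ be generic, and put $\pi=P^{C_N(\beta)}(\omega)$. Then $\pi=\eta$ outside a set of measure $O(1/N)$. Let $i\notin J$. By \eqref{time}, the coefficient of $\tau_i$ in $\pi(a+u/N)-\eta(a)$ is the number of beads $(i,a,r)$ with $r>uk_ix_i(\beta)$. This holds for bounded $u>0$ outside a set of measure $O(1/N)$.

Only finitely many $\omega$ have the weights under consideration. Hence there is $\epsilon>0$, depending only on $\mathcal K$ and these weights, with the following property. Let $\beta,\beta'\in\mathcal K$ be generic with $|\beta-\beta'|<\epsilon$, and let $N$ be large. Suppose that $P^{C_N(\beta)}(\omega)$ and $P^{C_N(\beta')}(\omega')$ are congruent modulo $E_J$ outside a set of measure $\epsilon/N$. Then the two cores are congruent modulo $E_J$, and the active beads of the colors outside $J$ coincide.

For (1), take $J=\emptyset$, and choose $\mathcal K$ with $\beta$ and a generic steep vector in its interior. By \eqref{est}, sufficiently close generic vectors in $\mathcal K$ attach the same $\omega$ to $b$ when $N$ is large. A finite chain of such vectors joins $\beta$ to the steep vector, for which $\omega=\Psi(b)$.

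For (2), put $b_0=S_{-N\tau}b$ and $b_1=S_{-N\tau}\tilde f_jb$. These have weights $\mu$ and $\mu-\alpha_j$, and their paths for the alcove $A_0-N\tau$ are congruent modulo $E_J$. Let $\mathcal K$ be a small neighborhood of $\tau$ in the closed dominant chamber, and choose a generic $\beta$ sufficiently close to $\tau$. Applying \eqref{est} and part (1) to $b_0$ and $b_1$ gives the claim.
\end{proof}

For a core $\eta$, put $\Delta_a=\eta(a-)-\eta(a)$. By \eqref{var} and \eqref{weight}, the depth of $(\eta,\emptyset)$ is
\[
\dep(\eta)=\frac1{2k}\sum_{0<a,a'<1}(\min(a,a')-aa')(\Delta_a,\Delta_{a'})+\sum_{i,\,a>0}d_i\theta_{i,a}m_{i,a}.
\]
Write $(q)_m=\prod_{j=1}^m(1-q^j)$. Summing over the quotients in Theorem \ref{main} gives the string functions.

\begin{cor}\label{string}
For $\mu\in\Lambda+Q$ we have
\[
\sum_{m\in\Z}|B(\Lambda)_{\mu-m\delta}|\,q^{\dep(\mu)+m}
=\frac1{\prod_{i\in I_0}(q^{d_i})_\infty}\sum_{\eta}\frac{q^{\dep(\eta)}}{\prod_{i,\,a>0}(q^{d_i})_{m_{i,a}}},
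\]
where $\eta$ runs over the cores with $\int_0^1\eta=\bar\mu$. \qed
\end{cor}

For $\Lambda=k\Lambda_0$ there is a single class, all $\theta_{i,a}$ vanish, and $\Delta_a=\sum_im_{i,a}\tau_i$. In untwisted type the right side is then the formula of \cite{KNS}.

\begin{ex}
Let $\g=A_1^{(1)}$ and $\Lambda=2\Lambda_0+\Lambda_1$, and use the coordinate $\langle\,\cdot\,,h_1\rangle$. Then $\cO=\pm1+6\Z$. The edges of $\Gamma$ are the translates of $1\to-1$, with label 1, and of $-1\to-5$, with label 2. So a core can change class only at time $1/2$. The runners are at $a=0,\frac13,\frac23$. The cores with $\int\eta=1$ and depth at most 3 are as follows.
\[
\begin{array}{c|c|c|c}
\text{values}&\text{jump times}&(m_{1,1/3},m_{1,2/3})&\text{depth}\\ \hline
1&&(0,0)&0\\
5,-1&1/3&(1,0)&1\\
5,1,-5&1/2,\ 2/3&(0,1)&2\\
7,1,-5&1/3,\ 2/3&(1,1)&3
\end{array}
\]
Hence the string function through $\Lambda$ is
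\[
\frac1{(q)_\infty}\Big(1+\frac{q}{1-q}+\frac{q^2}{1-q}+\frac{q^3}{(1-q)^2}+\cdots\Big)=1+2q+5q^2+10q^3+\cdots .
\]
\end{ex}

\section{Level 1 case}

Let $k=1$, and let $\mathcal P$ be the set of partitions. In the families treated in \cite{KK}, and in several others, the cores are very simple.

\begin{cor}\label{one}
\mbox{}
\begin{itemize}
\item[(1)] Let $\g$ be simply laced or twisted. Then $\Psi$ is a bijection $B(\Lambda)\to W\Lambda\times\mathcal P^n$, and $(\nu,\bl)$ has weight $\nu-\sum_id_i|\lambda^{(i)}|\delta$. Moreover, $S_w$ corresponds to $(\nu,\bl)\mapsto(w\nu,\bl)$ for every $w\in W$.
\item[(2)] Let $\g=B_n^{(1)}$, and let $\mu$ be a weight of $B(\Lambda)$. Then $\Psi$ identifies $B(\Lambda)_\mu$ with the following set of pairs $(\bl,\sigma)\in\mathcal P^n\times\mathcal P$.
\begin{itemize}
\item[(a)] If $\Lambda=\Lambda_0$ or $\Lambda_1$: $\sigma$ has distinct odd parts, their number is even exactly when $\bar\mu\in\cO$, and $|\bl|+|\sigma|/2=\dep(\mu)$.
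\item[(b)] If $\Lambda=\Lambda_n$: $\sigma$ has distinct parts, and $|\bl|+|\sigma|=\dep(\mu)$.
\end{itemize}
\end{itemize}
\end{cor}
\begin{proof}
(1) Here every $L_i$ equals 1. Up to a diagram automorphism $\Lambda$ is $\Lambda_0$, so $\cO$ is a single class. Hence the cores are constant. Any $w\in W$ is the product of a translation and an element of the stabilizer of $\nu$. This stabilizer is generated by reflections, and a reflection fixing $\wt b$ fixes $b$. So the last claim follows from Theorem \ref{main}(1).

(2) Take $E=\mathbb R^n$ with $\alpha_n$ the last unit vector. The only runner with $a>0$ is $(n,\frac12)$. Let it carry $m$ beads and the partition $\lambda$.

In case (a), $\cO$ is one of the two classes in $\Z^n$, and $\theta_{n,1/2}=0$. In case (b), $\cO=(\frac12+\Z)^n$ has two classes, joined by the edges $\nu\to\nu-\alpha_n$ with label 1. So a core cannot change class, and $\theta_{n,1/2}=\frac12$.

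In both cases the core is determined by $m$ and $\bar\mu=\eta(\frac12)+m\alpha_n$. Its depth is $m^2/2$ in (a) and $m(m+1)/2$ in (b). For $1\le j\le m$, put $\sigma_j=2\lambda_j+2(m-j)+1$ in (a), and $\sigma_j=\lambda_j+m-j+1$ in (b).
\end{proof}

In the six classical families, the reduced proper Young walls form a crystal $\mathcal Y(\Lambda)\cong B(\Lambda)$ \cite{Kan}. So Corollary \ref{one} gives the description of $\mathcal Y(\Lambda)_\mu$ suggested in \cite{KK}, for every weight $\mu$. To compute it for a wall $Y$, choose $\tau$ that makes the weight of $S_\tau Y$ steep, and write $S_\tau Y$ as a product of operators $\tilde f_i$ applied to the ground state wall. Apply the same operators to the constant path $\bar\Lambda$, and read the beads from the detours.

By \cite[Corollary 2.5]{KK}, $\mathcal Z(\Lambda)$ is an explicit disjoint union of copies of $\mathcal Y(\Lambda)$ indexed by partitions. Adjoining one more partition to the quotient therefore labels every weight space of the Fock space crystal as well.

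\begin{rem}
Like the bijection of \cite{LLT}, the map $\Psi$ uses the Weyl group action at weights that are not steep. We do not give a rule that reads the quotient directly from the columns of a Young wall. Nor do we claim that the labelling of $\mathcal Z(\Lambda)$ obtained here coincides with that of \cite{KK}.
\end{rem}

\end{document}
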